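\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\IC{\mathrm{IC}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\is#1#2{\langle #1 , #2 \rangle}
\def\mpn{{\mu_{p,n}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\title{A short proof of the infimum convolution inequality for $\ell_p^n$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lata{\l}a and Wojtaszczyk proved that the uniform measures on the $\ell_p^n$ balls,
$1\leq p\leq\infty$, satisfy the infimum convolution inequality with the optimal cost
function and a universal constant. We give a short proof of this theorem. For $p\leq 2$
the main step is to condition the product measure on a small ball before mapping it
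radially onto the uniform measure. Apart from the Brenier--McCann theorem we use only
convexity and integration by parts. No concentration or isoperimetric inequality is needed.
\end{abstract}

\section{Introduction and Notation}

Maurey's property $(\tau)$ \cite{Ma} is a functional form of concentration of measure, in
which distances are measured by a cost function. Lata{\l}a and Wojtaszczyk \cite{LW} observed
that for a symmetric measure $\mu$ a convex cost cannot exceed the Cram\'er transform
$\Lambda_\mu^\star$. They say that $\mu$ satisfies the {\em infimum convolution inequality}
if a fixed dilation of $\Lambda_\mu^\star$ is an admissible cost. Their main theorem states that
the uniform measure on $B_p^n$ has this property, with a constant independent of
$p\in[1,\infty]$ and $n$. We reprove it here (Theorem \ref{main}).

The proof in \cite{LW} first establishes concentration for sets, in terms of $L_p$-centroid
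bodies, and then recovers $(\tau)$ with the help of Cheeger's inequality. Its starting point is
a radial map $S$ which sends the product measure with density proportional to $e^{-V}$,
$V(x)=\|x\|_p^p$, to the uniform measure on a ball. The difference $Sy-Sx$ contains an error
term of size about $\frac1n|V(y)-V(x)|\,Sx$. Under the product measure $V$ fluctuates by about
$\sqrt n$, so for $p<2$ the error is acceptable only where $|Sx|\leq C\sqrt n$. The remaining
region is handled in \cite{LW} by a new version of Talagrand's two--level concentration,
and Cheeger's inequality is taken from Sodin \cite{So}.

We condition the product measure on $\{V\leq n/6\}$ instead. Its image under $S$ is still
uniform on a ball, of comparable radius. But $V$ now fluctuates only by a constant, and the
trivial bound $|Sx|\leq n$ suffices everywhere. What we need is a transport inequality for the
conditioned measure which also controls the increment of $V$ (Proposition \ref{transport}).
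It follows from an inequality on intervals and two applications of the divergence theorem.
The same argument covers $p>2$, where the increment of $V$ is controlled by convexity alone.

Several ingredients are borrowed. The map $S$ and the shape of the cost come from \cite{LW}.
The entropy computation in Lemma \ref{entropy} goes back to Talagrand \cite{Ta} and
Cordero-Erausquin \cite{CE1}, and its remainder term was exploited in \cite{BaKo,Kl,CG,CE2}.
Barthe and Klartag \cite{BaKl} treat the Poincar\'e inequality for unconditional perturbations
of product measures line by line, as we do for the transport inequality. Kolesnikov and Milman
applied Hardy--type inequalities with a boundary term to the spectral gap of convex bodies
\cite{KM1}, and compared Orlicz balls with product measures \cite{KM2}.
Lemma \ref{radialcost} is an inequality of this Hardy type. The passage from a transport
inequality to $(\tau)$ is standard, see \cite{GL}. The recent proofs of the
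Kannan--Lov\'asz--Simonovits conjecture \cite{BKL} and of the comparison of weak and strong
moments \cite{Zh} establish two consequences of the infimum convolution inequality for all
log--concave measures. We use neither result.

\medskip
{\bf Organization of the paper.}
Section 2 contains the definitions and bounds the Cram\'er transform by an explicit cost.
In Section 3 we prove the transport inequality for the conditioned product measure.
In Section 4 we carry it over to the ball and deduce the theorem. Section 5 contains
two remarks on the method.

\medskip
{\bf Notation.}
We write $|x|$ for the Euclidean norm, $\|A\|$ for the corresponding operator norm and $B_p^n$
for the unit ball of $\|\cdot\|_p$ in $\R^n$. We put $K_{p,n}:=n^{1/p}B_p^n$ and denote by
$\mpn$ the uniform probability measure on $K_{p,n}$. For $p<\infty$ let
\[
v(t):=|t|^p,\qquad V(x):=\sum_{i=1}^n v(x_i),
\]
so that $K_{p,n}=\{V\leq n\}$. The letter $C$ stands for universal constants, not necessarily
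the same at each occurrence. In particular they never depend on $p$ or $n$.

\section{Infimum convolution inequality}

\subsection{Property $(\tau)$}

\begin{Def}
Let $\mu$ be a probability measure on $\R^n$ and $\varphi\colon\R^n\to[0,\infty]$ a function
with $\varphi(0)=0$. Put $f\Box\varphi(x):=\inf_y\{f(y)+\varphi(x-y)\}$. The pair
$(\mu,\varphi)$ has {\em property $(\tau)$} if for every bounded Borel function $f$,
\[
\int e^{f\Box\varphi}d\mu\int e^{-f}d\mu\leq 1.
\]
A symmetric measure $\mu$ satisfies $\IC(\beta)$ if $(\mu,\Lambda_\mu^\star(\cdot/\beta))$ has
property $(\tau)$, where
\[
\Lambda_\mu(\xi):=\ln\int e^{\is{\xi}{x}}d\mu(x),\qquad
\Lambda_\mu^\star(x):=\sup_{\xi}\{\is{\xi}{x}-\Lambda_\mu(\xi)\}.
\]
\end{Def}

Note that $\inf f\leq f\Box\varphi\leq f$, and that $f\Box\varphi$ is upper semicontinuous when
$\varphi$ is continuous. Property $(\tau)$ is preserved when the cost is decreased and when
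the measure and the cost are dilated together. For a fixed cost it passes to limits of
measures in total variation. The condition $\IC(\beta)$ is invariant under dilations of
$\mu$, so the radius of the ball plays no role.

\subsection{An explicit cost function}

For $1\leq p<\infty$ let
\[
\varphi_p(x):=\sum_{i=1}^n\phi_p(x_i),\qquad
\phi_p(t):=\begin{cases}t^2&\mbox{for }|t|\leq 1,\\ |t|^p&\mbox{for }|t|>1,\end{cases}
\]
and set $\varphi_\infty:=\varphi_2$. The function $\phi_p$ increases with $|t|$. It equals
$\min\{t^2,|t|^p\}$ for $p\leq2$ and $\max\{t^2,|t|^p\}$ for $p\geq2$. Hence
\begin{equation}\label{scaling}
\varphi_p\Big(\frac{x\pm y}{2}\Big)\leq\varphi_p(x)+\varphi_p(y),\qquad
\varphi_p(\eps x)\leq\eps\varphi_p(x)\quad\mbox{for }0\leq\eps\leq1.
\end{equation}

\begin{prop}\label{cramer}
For $1\leq p\leq\infty$ and $x\in K_{p,n}$ we have $\Lambda_\mpn^\star(x/24)\leq\varphi_p(x)$.
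\end{prop}

\begin{proof}
Put $K:=K_{p,n}$, $\Lambda:=\Lambda_\mpn$ and $I:=\{i\colon|x_i|>1\}$. Write $x=y+z$, where
$z$ is supported on $I$ and $y$ on its complement.

Let $X$ have law $\mpn$. Since $K\supset[-1,1]^n$, the probability that $\|X\|_1\leq n/6$ is
at most $(n/6)^n/n!\leq(e/6)^n\leq1/2$. Thus $\Ex|X_i|=\frac1n\Ex\|X\|_1\geq1/12$.
Averaging over the signs of the coordinates and using Jensen's inequality twice, we get
\[
\Lambda(\xi)=\ln\Ex\prod_i\cosh(\xi_i|X_i|)\geq\sum_i\ln\cosh(\xi_i/12).
\]
For $|t|\leq1$ the Legendre transform of $\ln\cosh$ equals
$\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)\leq t^2$. Therefore $\Lambda^\star(y/12)\leq|y|^2$.
This settles the case $I=\emptyset$, and so the case $p=\infty$.

For $p<\infty$ we have $\#I\leq V(z)\leq n$. Let $\theta:=(1-V(z)/2n)^{1/p}$ and let $K'$ be the
image of $K$ under the affine map which sends the $i$-th coordinate $t$ to $(z_i+\theta t)/2$
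for $i\in I$ and to $\theta t$ for $i\notin I$. By the convexity of $v$, on $K'$ we have
$V\leq V(z)/2+\theta^pn=n$, that is $K'\subset K$. The barycenter of $K'$ is $z/2$, and
$\mpn(K')=2^{-\#I}\theta^n\geq e^{-2V(z)}$. Jensen's inequality on $K'$ gives
$\Lambda(\xi)\geq\is{\xi}{z/2}-2V(z)$, so $\Lambda^\star(z/2)\leq2V(z)$.
As $\Lambda^\star$ is convex and vanishes at the origin,
\[
\Lambda^\star(x/24)\leq\tfrac12\Lambda^\star(y/12)+\tfrac1{12}\Lambda^\star(z/2)
\leq|y|^2+V(z)=\varphi_p(x).\qedhere
\]
\end{proof}

\section{A transport inequality for the conditioned product measure}

In this section $1<p<\infty$, so that $V$ is of class $C^1$. Let $F$ be the convex function
\[
F(t):=\begin{cases}t^2/2&\mbox{for }|t|\leq1,\\ |t|-1/2&\mbox{for }|t|>1.\end{cases}
\]
It satisfies $\frac12\min\{t^2,|t|\}\leq F(t)\leq|t|$ and $F(\lambda t)\leq\lambda^2F(t)$ for
$\lambda\geq1$, hence also $F(s+t)\leq2F(s)+2F(t)$. By convexity,
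$F'(s)t\leq F(t)+sF'(s)-F(s)\leq F(t)+F(s)$. Replacing $t$ by $\pm t/\eps$ we obtain
\begin{equation}\label{young}
|F'(s)t|\leq\eps F(s)+\eps^{-1}F(t)\quad\mbox{for }0<\eps\leq1.
\end{equation}

\subsection{Estimates on the line}

Let $R(t,h):=v(t+h)-v(t)-v'(t)h\geq0$. We first note that
\begin{equation}\label{pointwise}
\phi_p(h/4)\leq R(t,h)+2\big(1+|v'(t)|\big)F(h)\quad\mbox{for all }t,h\in\R.
\end{equation}
For $|h|\leq4$ the left side is at most $F(h)$. For $|h|>4$ we have $|h|\leq2F(h)$, so it is
enough to check that $|h/4|^p\leq R(t,h)+|v'(t)h|$. If $|t|\geq|h|/4$, the last term alone
suffices. Otherwise the sum is at least $|t+h|^p-|t|^p\geq(3^p-1)|h/4|^p$.

\begin{lem}\label{line}
Let $a>0$, and assume $a\geq1$ if $p>2$. Then for every $h\in C^1[-a,a]$,
\[
\int_{-a}^a(1+|v'|)F(h)e^{-v}dt\leq CQ,\quad\mbox{where }
Q:=\int_{-a}^a\big(R(t,h(t))+F(h'(t))\big)e^{-v(t)}dt.
\]
\end{lem}

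\begin{proof}
Let $\ell:=\min\{a,1\}$, $I:=[-\ell,\ell]$, $b:=\min_I|h|$ and $M:=\max_I|h|$. We claim that
\begin{equation}\label{minimum}
\int_IR(t,h(t))dt\geq\ell F(b).
\end{equation}
We may assume that $b>0$ and, replacing $h(t)$ by $-h(-t)$ if necessary, that $h\geq b$ on $I$.
Since $R(t,\cdot)$ increases on $[0,\infty)$ and $v'$ is odd,
\[
\int_IR(t,h(t))dt\geq\int_I\big(v(t+b)-v(t)\big)dt=\int_0^b\big(v(\ell+s)-v(\ell-s)\big)ds.
\]
Put $q:=\max\{\ell,s\}$. Either $p\leq2$ or $q\geq1$, so $v'(q)\geq\min\{q,1\}$. The last
integrand is therefore at least
\[
v(\ell+s)-v(q)\geq\min\{q,1\}\min\{\ell,s\}=\ell F'(s),
\]
which proves (\ref{minimum}).

We have $M\leq b+\int_I|h'|$, and $\int_I|h'|$ is at most twice the mean of $|h'|$ over $I$.
Jensen's inequality, (\ref{minimum}) and the bound $e^{-v}\geq1/e$ on $I$ give
\[
\ell F(M)\leq2\ell F(b)+4\int_IF(h')dt\leq4eQ.
\]
Since $\int_I(1+|v'|)\leq4\ell$, the integral over $I$ is bounded as required.

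If $a>1$, then $\ell=1$. As in \cite{BL} we integrate by parts, and then use (\ref{young}):
\[
\int_1^av'F(h)e^{-v}dt\leq F(M)+\int_1^a\Big(\frac12F(h)+2F(h')\Big)e^{-v}dt.
\]
On $[1,a]$ we have $v'\geq1$, so $\int_1^a(1+v')F(h)e^{-v}dt\leq4F(M)+8Q\leq CQ$.
The interval $[-a,-1]$ is treated in the same way.
\end{proof}

\subsection{Smooth monotone maps}

Define a convex body $\Omega$ and a symmetric function $\Psi$ by
\[
\begin{array}{lll}
\Omega:=\{V\leq n/6\},\quad&\Psi(x,y):=F\big(V(y)-V(x)\big)&\mbox{for }p\leq2,\\[4pt]
\Omega:=[-L,L]^n,&\Psi(x,y):=\big(\sqrt{V(y)}-\sqrt{V(x)}\big)^2\quad&\mbox{for }p>2.
\end{array}
\]
Here $L\geq1$ is arbitrary. It will not affect the constants and will later tend to infinity.
Let $m$ be the probability measure on $\Omega$ with density $Z^{-1}e^{-V}$. Let $\sigma$ be the
measure on $\partial\Omega$ with the same density with respect to the surface measure, and
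$N$ the outer unit normal. For a Lipschitz vector field $w$ the divergence theorem reads
\begin{equation}\label{divergence}
\int\big(\dv w-\is{\nabla V}{w}\big)dm=\int_{\partial\Omega}\is{w}{N}d\sigma.
\end{equation}

In the next two lemmas $T\colon\Omega\to\Omega$ is any map which is smooth in a neighbourhood
of $\Omega$ and whose derivative $DT$ is symmetric and positive definite on $\Omega$. We put
\[
u(x):=Tx-x,\qquad A:=Du,\qquad\eta:=V\circ T-V,
\]
\[
\Delta:=\eta-\is{\nabla V}{u}=\sum_iR(x_i,u_i)\geq0,\qquad
H(T):=\int(\eta-\ln\det DT)\,dm.
\]

\begin{lem}\label{entropy}
We have
\[
\int\Big(\Delta+F(\|A\|)+\sum_iF(u_i)+\varphi_p(u/4)\Big)dm
+\int_{\partial\Omega}|\is{u}{N}|d\sigma\leq CH(T).
\]
\end{lem}

\begin{proof}
Since $T$ takes values in the convex set $\Omega$, we have $\is{u}{N}\leq0$ on $\partial\Omega$.
Thus (\ref{divergence}) with $w=u$ gives
\[
H(T)=\int\big(\Delta+\tr A-\ln\det(\Id+A)\big)dm+\int_{\partial\Omega}|\is{u}{N}|d\sigma.
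\]
Let $\lambda_j>-1$ be the eigenvalues of $A$. Comparing derivatives we see that
$t-\ln(1+t)\geq F(t)/2$ for $t>-1$, so $\tr A-\ln\det(\Id+A)\geq\frac12\sum_jF(\lambda_j)$.
The sum $\sum_jF(\lambda_j)$ is at least $F(\|A\|)$. It is also at least
$\sum_iF(\partial_iu_i)$, because $F$ is convex and the diagonal of $A$ is the image of
$(\lambda_j)$ under a doubly stochastic matrix. This bounds the terms with $\Delta$, $A$ and
$N$, and shows that
\[
\int\sum_i\big(R(x_i,u_i)+F(\partial_iu_i)\big)dm\leq2H(T).
\]
Every chord of $\Omega$ parallel to the $i$-th axis is an interval $[-a,a]$ as in Lemma
\ref{line}, and the density of $m$ along it is proportional to $e^{-v(x_i)}$. We apply the lemma
to $u_i$ on each chord, integrate over the other coordinates and sum over $i$. The result is
\[
\int\sum_i\big(1+|v'(x_i)|\big)F(u_i)\,dm\leq CH(T).
\]
Together with (\ref{pointwise}) this bounds the two remaining terms.
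\end{proof}

The next lemma is the reason for conditioning on a small ball.

\begin{lem}\label{radialcost}
We have $\int\Psi(x,Tx)\,dm(x)\leq CH(T)$.
\end{lem}

\begin{proof}
For $p>2$ the function $\sqrt V$ is convex. Hence
$\is{\nabla V}{u}\leq2\sqrt V(\sqrt{V\circ T}-\sqrt V)$, that is $\Psi(x,Tx)\leq\Delta(x)$,
and Lemma \ref{entropy} applies.

Let $p\leq2$, so that $\Psi(x,Tx)=F(\eta(x))$. Consider the truncated radial field
\[
w(x):=\frac1n\big(F'(x_1),\ldots,F'(x_n)\big).
\]
Almost everywhere in $\Omega$,
\[
\dv w=\frac{\#\{i\colon|x_i|<1\}}{n}\geq1-\frac Vn\geq\frac56,
\]
while $0\leq\is{\nabla V}{w}\leq pV/n\leq1/3$ on all of $\Omega$.
So (\ref{divergence}) for the field $F(\eta)w$ yields
\begin{equation}\label{hardy}
\frac12\int F(\eta)dm\leq\int_{\partial\Omega}F(\eta)\is{w}{N}d\sigma
+\int\big|F'(\eta)\is{\nabla\eta}{w}\big|dm.
\end{equation}
On $\partial\Omega$ we have $\eta\leq0$, so $F(\eta)\leq-\eta\leq-\is{\nabla V}{u}$.
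Since $N=\nabla V/|\nabla V|$,
\[
F(\eta)\is{w}{N}\leq|\is{u}{N}|\,\is{\nabla V}{w}\leq|\is{u}{N}|.
\]
By Lemma \ref{entropy} the boundary term in (\ref{hardy}) is at most $CH(T)$.

To estimate the last term we write
\[
\is{\nabla\eta}{w}=\is{\nabla V(Tx)}{Aw}
+\frac1n\sum_i\big(v'(x_i+u_i)-v'(x_i)\big)F'(x_i).
\]
We have $|w|\leq n^{-1/2}$, and $|\nabla V|^2\leq4(n+V)\leq9n$ on $\Omega$, because
$0\leq 2p-2\leq p$. Next, $|v'(s)-v'(1)|\leq4|s-1|$ for all real $s$, so by homogeneity
$|v'(t+h)-v'(t)|\leq4|t|^{p-2}|h|$ for $t\neq0$. Finally $|F'(t)|\leq|t|^{2-p}$ for $t\neq0$ and
$F'(0)=0$. Therefore
\[
|\is{\nabla\eta}{w}|\leq3\|A\|+\frac4n\sum_i|u_i|,
\]
and by the convexity of $F$ and Lemma \ref{entropy},
\[
\int F\big(\is{\nabla\eta}{w}\big)dm\leq C\int\Big(F(\|A\|)+\frac1n\sum_iF(u_i)\Big)dm\leq CH(T).
\]
By (\ref{young}) with $\eps=1/4$, the last term in (\ref{hardy}) is thus at most
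$\frac14\int F(\eta)dm+CH(T)$, and the assertion follows.
\end{proof}

\subsection{The Brenier map}

We use the following theorem of Brenier \cite{Br} and McCann \cite{Mc}, see also
\cite[Theorems 2.12 and 4.8]{Vi}.

\begin{thm}\label{brenier}
Let $g_0,g_1$ be compactly supported probability densities on $\R^n$. There is a convex
function $\psi$ whose gradient transports $g_0\,dx$ onto $g_1\,dx$, and
\[
g_0(x)=g_1(\nabla\psi(x))\det D^2\psi(x)\quad\mbox{for $g_0\,dx$--almost every }x.
\]
Here $D^2\psi$ is the density of the absolutely continuous part of the distributional Hessian
of $\psi$.
\end{thm}

\begin{prop}\label{transport}
Let $\rho$ be a probability density with respect to $m$ such that $\ln\rho$ is bounded.
Then there is a map $T$ transporting $m$ onto $\rho\,dm$ such that
\[
\int\Big(\varphi_p\Big(\frac{Tx-x}4\Big)+\Psi(x,Tx)\Big)dm(x)\leq C\int\rho\ln\rho\,dm.
\]
\end{prop}

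\begin{proof}
Take $T=\nabla\psi$ from Theorem \ref{brenier}. Almost everywhere in $\Omega$ we have
$Tx\in\Omega$ and
\[
\ln\rho(Tx)=V(Tx)-V(x)-\ln\det D^2\psi(x).
\]
So $\ln\det D^2\psi$ is essentially bounded, and the integral of the right side with respect
to $m$ equals $\int\rho\ln\rho\,dm$. It remains to smooth $T$.

Fix a smooth probability density $\chi$ with compact support in the interior of $\Omega$.
For $0<\eps<1$ put $P_\eps g(x):=\int g((1-\eps)x+\eps z)\chi(z)dz$. The map
$T_\eps:=P_\eps T$ is a smooth gradient in a neighbourhood of $\Omega$ and sends $\Omega$ into
$\Omega$. The singular part of the Hessian of a convex function is positive semidefinite, so
$DT_\eps\geq(1-\eps)P_\eps D^2\psi>0$. By the concavity of $\ln\det$,
\[
\ln\det DT_\eps\geq n\ln(1-\eps)+P_\eps\ln\det D^2\psi.
\]
For bounded $g$, the functions $P_\eps g$ converge boundedly and almost everywhere to $g$ as
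$\eps\to0$. Hence $T_\eps\to T$ almost everywhere and
$\limsup_{\eps\to0}H(T_\eps)\leq\int\rho\ln\rho\,dm$. We apply Lemmas \ref{entropy} and
\ref{radialcost} to $T_\eps$ and let $\eps\to0$.
\end{proof}

\section{Uniform measure on $B_p^n$}

\subsection{The radial transport}

Let $1<p<\infty$. Up to a dilation, the map $T_{p,n}$ of \cite{LW} is
\[
Sx:=k(V(x))\,x,\qquad k(t):=\Big(\int_0^1e^{-ts^p}ns^{n-1}ds\Big)^{1/n}.
\]
It preserves rays, and
\begin{equation}\label{radius}
\|Sx\|_p^n=\int_0^{\|x\|_p}e^{-s^p}ns^{n-1}ds\leq\Gamma(1+n/p)\leq(n!)^{1/p}\leq n^{n/p},
\end{equation}
where the second inequality follows from the log--convexity of $\Gamma$. In polar coordinates
the equality in (\ref{radius}) says that $S$ transports $e^{-V}dx$ onto the Lebesgue measure on
the ball $S(\R^n)$. We also have
\begin{equation}\label{k}
e^{-t/n}\leq k(t)\leq1,\qquad
0\leq-(\ln k)'(t)\leq\min\Big\{\frac1n,\frac1{pt}\Big\}\leq\frac1{\sqrt{nt}}.
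\end{equation}
Indeed, $-n(\ln k)'$ is a weighted mean of $s^p$ over $[0,1]$, and $t^{1/p}k(t)$ increases
by (\ref{radius}).

\begin{lem}\label{radialmap}
For all $x,y\in\R^n$,
\[
\varphi_p\Big(\frac{Sy-Sx}8\Big)\leq\varphi_p\Big(\frac{y-x}4\Big)+8\Psi(x,y).
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $V(x)\leq V(y)$. Put $z:=Sx$ and
$\delta:=1-k(V(y))/k(V(x))\in[0,1]$. Then
\[
Sy-Sx=k(V(y))(y-x)-\delta z,
\]
so by (\ref{scaling}) it suffices to show that $\varphi_p(\delta z)\leq8\Psi(x,y)$.
Note that $V(z)\leq n$ by (\ref{radius}), and that $\delta\leq\ln k(V(x))-\ln k(V(y))$.

If $p\leq2$, then $|z|\leq\|z\|_p\leq n$, and $n\delta\leq V(y)-V(x)$ by (\ref{k}). Thus
\[
\varphi_p(\delta z)\leq\min\{\delta^2|z|^2,\delta^pV(z)\}\leq\min\{(n\delta)^2,n\delta\}
\leq2\Psi(x,y).
\]
If $p>2$, then (\ref{k}) gives $\sqrt n\,\delta\leq2(\sqrt{V(y)}-\sqrt{V(x)})$, and
\[
\varphi_p(\delta z)\leq\delta^2\sum_i(1+|z_i|^p)\leq2n\delta^2\leq8\Psi(x,y).\qedhere
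\]
\end{proof}

\subsection{Property $(\tau)$ for the ball}

\begin{prop}\label{tau}
There is a universal constant $C_1\geq2$ such that $(\mpn,\varphi_p(\cdot/C_1))$ has property
$(\tau)$ for all $p\in[1,\infty]$ and $n\geq1$.
\end{prop}

\begin{proof}
Let first $1<p<\infty$ and $\bar m:=m\circ S^{-1}$. By Lemma \ref{radialmap}, the map $T$ of
Proposition \ref{transport} satisfies
\begin{equation}\label{composed}
\int\varphi_p\Big(\frac{STx-Sx}8\Big)dm(x)\leq C_0\int\rho\ln\rho\,dm
\end{equation}
with a universal $C_0\geq1$. Given a bounded Borel function $f$, put
$f_1:=f\Box\varphi_p(\cdot/16C_0)$ and $f_2:=-f$. For $j=1,2$ let $T_j$ be the map associated
with the density $\rho_j:=e^{f_j\circ S}/\int e^{f_j}d\bar m$. Then
\[
\ln\int e^{f_j}d\bar m=\int f_j(ST_jx)\,dm(x)-\int\rho_j\ln\rho_j\,dm.
\]
By the definition of $f_1$ and (\ref{scaling}),
\[
f_1(ST_1x)+f_2(ST_2x)\leq\varphi_p\Big(\frac{ST_1x-ST_2x}{16C_0}\Big)
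\leq\frac1{C_0}\sum_{j=1}^2\varphi_p\Big(\frac{ST_jx-Sx}8\Big).
\]
Integrating and using (\ref{composed}) we get $\int e^{f_1}d\bar m\int e^{f_2}d\bar m\leq1$.
So $(\bar m,\varphi_p(\cdot/16C_0))$ has property $(\tau)$.

For $p\leq2$ the measure $\bar m$ is uniform on $rK_{p,n}$, where by (\ref{k})
\[
r=6^{-1/p}k(n/6)\geq e^{-1/6}/6\geq1/8.
\]
For $p>2$, as $L\to\infty$, the measure $\bar m$ converges in total variation to the uniform
measure on $S(\R^n)$. The closure of this set is $rK_{p,n}$ with $r\geq k(n)\geq1/e$. In both
cases a dilation gives the assertion with $C_1=128C_0$.

Finally, $\mpn$ converges in total variation to $\mu_{1,n}$ as $p\to1$ and to
$\mu_{\infty,n}$ as $p\to\infty$. Since $\varphi_p\geq\varphi_1$ for all $p$, and
$\varphi_p\geq\varphi_2=\varphi_\infty$ for $p\geq2$, the two endpoint cases follow.
\end{proof}

\begin{thm}[Lata{\l}a--Wojtaszczyk]\label{main}
For every $p\in[1,\infty]$ and $n\geq1$ the uniform probability measure on $B_p^n$ satisfies
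$\IC(C)$, where $C$ is a universal constant.
\end{thm}

\begin{proof}
It is enough to consider $\mpn$. Put $\varphi:=\varphi_p(\cdot/C_1)$ and
$\Phi:=\Lambda_\mpn^\star(\cdot/24C_1)$. For $x,y\in K_{p,n}$ we have $(x-y)/C_1\in K_{p,n}$,
so $\Phi(x-y)\leq\varphi(x-y)$ by Proposition \ref{cramer}.

Let $f$ be a bounded Borel function, and let $\tilde f$ be equal to $f$ on $K_{p,n}$ and to
$\sup f$ elsewhere. For $x\in K_{p,n}$ and any $y\in\R^n$,
\[
f\Box\Phi(x)\leq\tilde f(y)+\varphi(x-y).
\]
For $y\in K_{p,n}$ this follows from the previous paragraph, and for other $y$ from
$f\Box\Phi\leq\sup f$. Hence $f\Box\Phi\leq\tilde f\Box\varphi$ on $K_{p,n}$, and by
Proposition \ref{tau},
\[
\int e^{f\Box\Phi}d\mpn\int e^{-f}d\mpn
\leq\int e^{\tilde f\Box\varphi}d\mpn\int e^{-\tilde f}d\mpn\leq1.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

1. Property $(\tau)$ with a cost which is quadratic near the origin implies the Poincar\'e
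inequality \cite{Ma}. Proposition \ref{tau} therefore also gives a universal bound on the
Poincar\'e constant of $\mpn$. For $p\leq2$ this bound is due to Sodin \cite{So}, and in the
equivalent form of Cheeger's inequality it is one of the inputs of the proof in \cite{LW}.

\medskip

2. The estimate of $\int\varphi_p(u/4)dm$ in Lemma \ref{entropy} uses only the diagonal entries
of $Du$, which the triangular Knothe map also controls, as in \cite{Kl,CG}. The symmetry of
the derivative of the Brenier map is essential at one point: it gives the bound on the
operator norm $\|A\|$ used in Lemma \ref{radialcost} for $p\leq2$.

\begin{thebibliography}{99}

\bibitem{BaKl} F.~Barthe and B.~Klartag, {\em Spectral gaps, symmetries and log-concave
perturbations}, Bull. Hellenic Math. Soc. 64 (2020), 1--31.

\bibitem{BaKo} F.~Barthe and A.~V.~Kolesnikov, {\em Mass transport and variants of the
logarithmic Sobolev inequality}, J. Geom. Anal. 18 (2008), 921--979.

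\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, {\em Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{BL} S.~Bobkov and M.~Ledoux, {\em Poincar\'e's inequalities and Talagrand's
concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields
107 (1997), 383--400.

\bibitem{Br} Y.~Brenier, {\em Polar factorization and monotone rearrangement of vector-valued
functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{CE1} D.~Cordero-Erausquin, {\em Some applications of mass transport to Gaussian-type
inequalities}, Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{CE2} D.~Cordero-Erausquin, {\em Transport inequalities for log-concave measures,
quantitative forms and applications}, Canad. J. Math. 69 (2017), 481--501.

\bibitem{CG} D.~Cordero-Erausquin and N.~Gozlan, {\em Transport proofs of weighted Poincar\'e
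inequalities for log-concave distributions}, Bernoulli 23 (2017), 134--158.

\bibitem{GL} N.~Gozlan and C.~L\'eonard, {\em Transport inequalities. A survey}, Markov
Process. Related Fields 16 (2010), 635--736.

\bibitem{Kl} B.~Klartag, {\em Concentration of measures supported on the cube}, Israel J. Math.
203 (2014), 59--80.

\bibitem{KM1} A.~V.~Kolesnikov and E.~Milman, {\em Remarks on the KLS conjecture and Hardy-type
inequalities}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116,
Springer, 2014, 273--292.

\bibitem{KM2} A.~V.~Kolesnikov and E.~Milman, {\em The KLS isoperimetric conjecture for
generalized Orlicz balls}, Ann. Probab. 46 (2018), 3578--3615.

\bibitem{LW} R.~Lata{\l}a and J.~O.~Wojtaszczyk, {\em On the infimum convolution inequality},
Studia Math. 189 (2008), 147--187; arXiv:0801.4036.

\bibitem{Ma} B.~Maurey, {\em Some deviation inequalities}, Geom. Funct. Anal. 1 (1991),
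188--197.

\bibitem{Mc} R.~J.~McCann, {\em A convexity principle for interacting gases}, Adv. Math. 128
(1997), 153--179.

\bibitem{So} S.~Sodin, {\em An isoperimetric inequality on the $\ell_p$ balls}, Ann. Inst.
H. Poincar\'e Probab. Statist. 44 (2008), 362--373.

\bibitem{Ta} M.~Talagrand, {\em Transportation cost for Gaussian and other product measures},
Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{Vi} C.~Villani, {\em Topics in Optimal Transportation}, Grad. Stud. Math. 58,
Amer. Math. Soc., 2003.

\bibitem{Zh} H.~Zhang, {\em Weak and strong moments of log-concave measures}, arXiv:2611.18867.

\end{thebibliography}

\end{document}
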